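\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[A two-point proof of rigidity]{A two-point proof of the rigidity of complete entire self-shrinking solutions to K\"{a}hler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Drugan, Lu, and Yuan that an entire self-shrinking potential for the K\"{a}hler-Ricci flow is quadratic when its metric is complete. A single minimization over pairs of points replaces the Laplacian comparison, the cut-off function, and the treatment of the cut locus.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a simpler proof of the following theorem of Drugan, Lu, and Yuan \cite{DLY}.

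\begin{theorem}
\label{thm:main}
Let $u$ be a smooth pluri-subharmonic function on $\mathbb{C}^{m}$ satisfying
\begin{equation}
\label{eq:cma}
\ln\det(u_{\alpha\bar{\beta}})=\frac{1}{2}x\cdot Du-u.
\end{equation}
If the K\"{a}hler metric $g=(u_{\alpha\bar{\beta}})$ is complete, then $u$ is a quadratic polynomial.
\end{theorem}

Here $x\in\mathbb{R}^{2m}$ and $z^{\alpha}=x^{\alpha}+\sqrt{-1}x^{m+\alpha}$. Equation (\ref{eq:cma}) says that $v(x,t)=-tu(x/\sqrt{-t})$ solves $v_{t}=\ln\det(v_{\alpha\bar{\beta}})$ for $t<0$. The metrics $(v_{\alpha\bar{\beta}})$ then move by K\"{a}hler-Ricci flow, and $g$ is a shrinking soliton, not a priori of gradient type.

Chau, Chen, and Yuan \cite{CCY} obtained the conclusion under an inverse quadratic lower bound on $g$; see also Ding and Xin \cite{DX}. W.~Wang showed that completeness can be dropped if $m=1$ \cite{W1} or if $u$ is strictly convex \cite{W2}.

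We keep the reduction found in \cite{DLY}: once the scalar curvature $R$ is known to be nonnegative, the phase $\ln\det(u_{\alpha\bar{\beta}})$ is largest at the origin, and the strong maximum principle makes it constant. The real work is to prove $R\geq0$. This inequality is a case of a theorem of B.-L.~Chen \cite{Chen}. It also follows from the Omori-Yau principle of Catino, Mastrolia, Monticelli, and Rigoli \cite{CMMR} for complete solitons, and it is proved directly in \cite{DLY}. All three arguments rest on an estimate for the Laplacian of the distance from a fixed point. In \cite{DLY} this takes a Riccati argument for Perelman's bound \cite{P}, a cut-off computation, and a second distance estimate with a displaced center for use on the cut locus. We use none of these results.

Our idea is to leave the center free. If $R<0$ somewhere, we minimize
\[
|q|^{4}+\varepsilon\,d(q,p)^{2}+(-R(p))^{-1/2}
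\]
over both $q$ and $p$, where $d$ is the distance of $g$. A shortest path between the two minimizing points can be moved in two ways: it can be dilated, and it can be displaced along parallel fields. The same curvature integral appears in both variations and cancels exactly, so it never has to be estimated. The distance function is never differentiated, so the cut locus plays no role. Letting $\varepsilon\to0$ gives a contradiction at once.

The devices in this argument are known from other settings. Doubling the variables comes from the theory of viscosity solutions \cite{CIL}. Moving both ends of a geodesic underlies the coupling method \cite{K}, the two-point estimates of Andrews and Clutterbuck \cite{AC}, and the contraction property of Ricci flow due to McCann and Topping \cite{MT}. Passing to a negative power of a function goes back to Cheng and Yau \cite{CY}. Apart from calculus, the proof needs only the Hopf-Rinow theorem and the strong maximum principle.

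\section{Preliminary results}

Let $u$ be as in Theorem~\ref{thm:main}, and let $\Phi=\ln\det(u_{\alpha\bar{\beta}})$ be its phase. We write $G$ and $P$ for the Hermitian matrices determined by
\[
\xi^{\ast}G\xi=u_{\alpha\bar{\beta}}\xi^{\alpha}\bar{\xi}^{\beta},\qquad
\xi^{\ast}P\xi=\Phi_{\alpha\bar{\beta}}\xi^{\alpha}\bar{\xi}^{\beta}\qquad(\xi\in\mathbb{C}^{m}).
\]
Thus $G>0$ is the metric, $G^{-1}=(g^{\alpha\bar{\beta}})$, and $R=-\tr(G^{-1}P)$ is the (complex) scalar curvature. For a real function $f$, set
\[
Xf=\frac{1}{2}x\cdot Df,\qquad
\Delta f=g^{\alpha\bar{\beta}}f_{\alpha\bar{\beta}},\qquad
Lf=\Delta f-Xf,\qquad
|\partial f|^{2}=g^{\alpha\bar{\beta}}f_{\alpha}f_{\bar{\beta}}.
\]
The first two subsections rederive formulas from \cite{CCY} and \cite{DLY}.

\subsection{Equation for the phase $\Phi$}

Every smooth $f$ satisfies $(Xf)_{\alpha\bar{\beta}}=Xf_{\alpha\bar{\beta}}+f_{\alpha\bar{\beta}}$. Since $\Phi=Xu-u$ by (\ref{eq:cma}), it follows that
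\begin{equation}
\label{eq:soliton}
P=XG.
\end{equation}
Therefore $X\Phi=\tr(G^{-1}XG)=\tr(G^{-1}P)=\Delta\Phi$, that is,
\begin{equation}
\label{eq:phase}
L\Phi=0\qquad\text{and}\qquad R=-X\Phi.
\end{equation}

\subsection{Inequality for the scalar curvature $R$}

Apply $\Delta$ to $R=-X\Phi$, and apply $X$ to $R=-\tr(G^{-1}P)$. With (\ref{eq:soliton}), this gives
\[
\Delta R=-\tr(G^{-1}XP)+R,\qquad XR=-\tr(G^{-1}XP)+\tr\left[(G^{-1}P)^{2}\right].
\]
The eigenvalues of $G^{-1}P$ are real with sum $-R$, so $LR\leq R-R^{2}/m$. On the set $\{R<0\}$, the chain rule then shows that $F=(-R)^{-1/2}$ satisfies
\begin{equation}
\label{ineq:F}
F\,LF=3|\partial F|^{2}+\frac{LR}{2R^{2}}\leq3|\partial F|^{2}-\frac{1}{2m}.
\end{equation}

\subsection{Two-point inequality for the distance $d$}

The energy of a smooth path $\sigma:[0,1]\to\mathbb{C}^{m}$ is
\[
E(\sigma)=\int_{0}^{1}\dot{\sigma}^{\ast}G(\sigma)\dot{\sigma}\,d\tau,
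\]
and $d(q,p)^{2}$ is the infimum of $E$ over paths from $q$ to $p$. Because $g$ is complete, the Hopf-Rinow theorem says that this infimum is attained by a smooth path, and that closed $d$-bounded sets are compact.

\begin{lemma}
\label{lemma:two}
Let $H$ and $F$ be any smooth real functions defined near $q$ and $p$ respectively, and let $\varepsilon>0$. If $H(x)+\varepsilon\,d(x,y)^{2}+F(y)$ has a local minimum at $(x,y)=(q,p)$, then
\[
|\partial H|^{2}(q)=|\partial F|^{2}(p)\qquad\text{and}\qquad LH(q)+LF(p)\geq\varepsilon\,d(q,p)^{2}.
\]
\end{lemma}

\begin{proof}
Take a smooth path $\gamma$ from $q$ to $p$ with $E(\gamma)=d(q,p)^{2}$; it is constant if $q=p$. Then $\gamma$ minimizes
\[
J(\sigma)=H(\sigma(0))+\varepsilon E(\sigma)+F(\sigma(1))
\]
among all nearby paths, with both ends free. Put $I=\int_{0}^{1}\dot{\gamma}^{\ast}P(\gamma)\dot{\gamma}\,d\tau$.

\emph{Dilation.} The derivative of $J(e^{s/2}\gamma)$ vanishes at $s=0$. By (\ref{eq:soliton}), this reads
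\begin{equation}
\label{eq:dilation}
XH(q)+XF(p)+\varepsilon E(\gamma)+\varepsilon I=0.
\end{equation}

\emph{Parallel displacement.} Along $\gamma$, define the matrices
\[
A=\dot{\gamma}^{\mu}\frac{\partial G}{\partial z^{\mu}},\qquad
B=\dot{\gamma}^{\mu}\,\overline{\dot{\gamma}^{\nu}}\,\frac{\partial^{2}G}{\partial z^{\mu}\partial\bar{z}^{\nu}}.
\]
Let $V_{1},\dots,V_{m}:[0,1]\to\mathbb{C}^{m}$ solve the linear equation $G\dot{V}+AV=0$, with initial values forming a $G(q)$-unitary basis. Since $\frac{d}{d\tau}G(\gamma)=A+A^{\ast}$, each product $V_{j}^{\ast}GV_{k}$ is constant in $\tau$. Hence
\begin{equation}
\label{eq:frame}
\sum_{k}V_{k}V_{k}^{\ast}=G^{-1}\quad\text{along }\gamma.
\end{equation}
For $V=V_{k}$ and $\zeta\in\mathbb{C}$, let $e_{k}(\zeta,\tau)$ be the integrand of $E(\gamma+\zeta V)$. The derivatives $u_{\alpha\bar{\beta}\mu}$ and $u_{\alpha\bar{\beta}\mu\bar{\nu}}$ are symmetric in $\alpha,\mu$ and in $\beta,\nu$. So at $\zeta=0$,
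\begin{align*}
\partial_{\zeta}e_{k}&=\dot{\gamma}^{\ast}(AV+G\dot{V})=0,\\
\partial_{\zeta}\partial_{\bar{\zeta}}e_{k}&=V^{\ast}BV+\dot{V}^{\ast}AV+V^{\ast}A^{\ast}\dot{V}+\dot{V}^{\ast}G\dot{V}
=V^{\ast}(B-A^{\ast}G^{-1}A)V.
\end{align*}
Summing with (\ref{eq:frame}), we find
\[
\sum_{k}\partial_{\zeta}\partial_{\bar{\zeta}}e_{k}=\tr\left(G^{-1}B-G^{-1}A^{\ast}G^{-1}A\right)=\dot{\gamma}^{\ast}P\dot{\gamma},
\]
where the last equality comes from differentiating $\Phi=\ln\det G$ twice.

Now each function $\zeta\mapsto J(\gamma+\zeta V_{k})$ has a local minimum at $0$. Its $\partial_{\zeta}$ derivative vanishes there, so
\[
H_{\alpha}(q)V_{k}^{\alpha}(0)=-F_{\alpha}(p)V_{k}^{\alpha}(1).
\]
Summing the squared moduli over $k$ and using (\ref{eq:frame}) proves the first assertion. Its $\partial_{\zeta}\partial_{\bar{\zeta}}$ derivative is nonnegative, and summing over $k$ gives
\begin{equation}
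\label{ineq:parallel}
\Delta H(q)+\Delta F(p)+\varepsilon I\geq0.
\end{equation}
Subtracting (\ref{eq:dilation}) from (\ref{ineq:parallel}) proves the second assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We claim that $R\geq0$. Suppose not. Let $F=(-R)^{-1/2}$ where $R<0$ and $F=+\infty$ elsewhere. Then $F:\mathbb{C}^{m}\to(0,+\infty]$ is continuous and $F_{0}=\inf F$ is finite. Let $H(x)=|x|^{4}$, with the Euclidean norm, and for $\varepsilon>0$ consider
\[
H(q)+\varepsilon\,d(q,p)^{2}+F(p)\qquad\text{on }\mathbb{C}^{m}\times\mathbb{C}^{m}.
\]
The sublevel sets of this function are closed, and both $|q|$ and $d(q,p)$ are bounded on each of them. By completeness they are compact. So the minimum is attained at some $(q_{\varepsilon},p_{\varepsilon})$, and necessarily $R(p_{\varepsilon})<0$.

Comparison with the pair $(0,y)$ shows that, for every $y$,
\[
F_{0}\leq F(p_{\varepsilon})\leq H(q_{\varepsilon})+F(p_{\varepsilon})\leq\varepsilon\,d(0,y)^{2}+F(y).
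\]
As $F(y)$ can be taken arbitrarily close to $F_{0}$, we see that $F(p_{\varepsilon})\to F_{0}$ and $q_{\varepsilon}\to0$ when $\varepsilon\to0$. By (\ref{ineq:F}) and Lemma~\ref{lemma:two},
\[
\frac{1}{2m}\leq3|\partial F|^{2}(p_{\varepsilon})-F(p_{\varepsilon})\,LF(p_{\varepsilon})
\leq3|\partial H|^{2}(q_{\varepsilon})+F(p_{\varepsilon})\,LH(q_{\varepsilon}).
\]
The right side tends to $0$, because the continuous functions $|\partial H|^{2}$ and $LH$ vanish at the origin. This contradiction proves the claim.

We conclude as in \cite{DLY}. By (\ref{eq:phase}), $x\cdot D\Phi=-2R\leq0$. Thus $\Phi$ is nonincreasing along rays from the origin, and $\Phi\leq\Phi(0)$. The operator $L$ is elliptic with smooth coefficients and has no zeroth order term. By the strong maximum principle \cite[Theorem 3.5]{GT}, a solution of $L\Phi=0$ on $\mathbb{C}^{m}$ that attains its maximum is constant. So $Xu-u$ is constant, and two real differentiations give $x\cdot Du_{ij}=0$ for all $i,j$. The real Hessian of $u$ is therefore constant along rays, and it equals $D^{2}u(0)$ everywhere. Hence $u$ is a quadratic polynomial. \qed

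\bigskip

\textbf{Remark.} In geometric terms, the $V_{k}$ are parallel along $\gamma$, the quantity $-I$ is the integral of the Ricci curvature in the direction $\dot{\gamma}$, and its cancellation expresses the soliton equation. If the initial point of $\gamma$ were held fixed, the fields $V_{k}$ would have to be tapered to zero there, leaving error terms to estimate. The penalty $|q|^{4}$ avoids this: it lets the point move, yet draws it to the origin, where the contribution of the penalty vanishes.

\begin{thebibliography}{CMMR}

\bibitem[AC]{AC} B. Andrews and J. Clutterbuck, \emph{Sharp modulus of continuity for parabolic equations on manifolds and lower bounds for the first eigenvalue}, Anal. PDE \textbf{6} (2013), 1013--1024.

\bibitem[CMMR]{CMMR} G. Catino, P. Mastrolia, D. D. Monticelli, and M. Rigoli, \emph{Analytic and geometric properties of generic Ricci solitons}, arXiv:1403.6298.

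\bibitem[CCY]{CCY} A. Chau, J. Chen, and Y. Yuan, \emph{Rigidity of entire self-shrinking solutions to curvature flows}, J. Reine Angew. Math. \textbf{664} (2012), 229--239.

\bibitem[C]{Chen} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. \textbf{82} (2009), 363--382.

\bibitem[CY]{CY} S. Y. Cheng and S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem[CIL]{CIL} M. G. Crandall, H. Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

\bibitem[DX]{DX} Q. Ding and Y. L. Xin, \emph{The rigidity theorems for Lagrangian self-shrinkers}, J. Reine Angew. Math. \textbf{692} (2014), 109--123.

\bibitem[DLY]{DLY} G. Drugan, P. Lu, and Y. Yuan, \emph{Rigidity of complete entire self-shrinking solutions to K\"{a}hler-Ricci flow}, Int. Math. Res. Not., doi:10.1093/imrn/rnu051; arXiv:1305.7280.

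\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[K]{K} W. S. Kendall, \emph{Nonnegative Ricci curvature and the Brownian coupling property}, Stochastics \textbf{19} (1986), 111--129.

\bibitem[MT]{MT} R. J. McCann and P. M. Topping, \emph{Ricci flow, entropy and optimal transportation}, Amer. J. Math. \textbf{132} (2010), 711--730.

\bibitem[P]{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem[W1]{W1} W. Wang, \emph{Rigidity of entire self-shrinking solutions to K\"{a}hler-Ricci flow on the complex plane}, Proc. Amer. Math. Soc. \textbf{145} (2017), 3105--3108.

\bibitem[W2]{W2} W. Wang, \emph{Rigidity of entire self-shrinking solutions to K\"{a}hler-Ricci flow with strictly real convex potential}, arXiv:1602.00369.

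\end{thebibliography}

\end{document}
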